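# Exact Spin–Vortex Mapping for Dirac Strings in Spinor Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hedgehog magnetic field converts the spin state of a spinor condensate into a pattern of Dirac strings, but this mapping has been derived only for noninteracting atoms, a slow ramp, and a strong final field. We show that without interactions it is exact for every field strength and every ramp. We prove that for every spin $F$ and every field strength the ground multiplet has total angular momentum $F$, and we order the lowest levels of the other sectors on each side of it. This allows us to derive the mapping for a weakly interacting condensate with a controlled error. It remains one-to-one. For spin 1 the correction is a rigid rotation of the strings, which a waiting time can cancel for all initial states at once. Finally, for interactions of any strength that do not cause collapse, a suitable initial spinor places nodes at any $2F$ prescribed points.

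---

***Introduction —*** The vector potential of a magnetic monopole is singular along lines that end on the monopole [1]. Spinor condensates can host synthetic monopoles [2,3], and there these Dirac strings appear as vortices. Trapped spin-$F$ atoms in a strong hedgehog field, in particular, form a Haldane sphere of monopole charge $F$ [4,5].

Xu *et al.* [6] proposed to position the strings by preparing a spin state and then raising the field. They found that the strings end up along the Majorana stars [7] of that state. Their derivation neglects interactions, assumes adiabatic following, and uses the strong-field wave function. The spectrum at intermediate fields and the effect of interactions were examined numerically. Later studies of vortex kinetics [8] and many-body states [9] start from atoms already confined to the sphere, so they do not describe the ramp.

The purpose of this work is to establish the mapping beyond these limits. Symmetry settles the noninteracting dynamics. Interactions couple different angular momentum sectors, so one must also exclude level crossings along the whole ramp. The closest result we know is Iwahara's recent ordering theorem for the two-dimensional, two-component $E\otimes e$ Jahn–Teller model [10], which compares centrifugal energies. A comparison of that kind handles our sectors with total angular momentum $j>F$. The sectors with $j<F$ have no counterpart in that model, and we treat them through a convexity property of the ground state. For the interacting dynamics we adapt Sparber's weakly nonlinear adiabatic theory for a simple eigenvalue [11] to a degenerate multiplet.

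***Spin, helicity, and Dirac strings —*** In units $\hbar=M=\omega=1$, consider

$$
H=-\tfrac12\nabla^2+V(r)-b(r)\,\hat{\mathbf r}\cdot\mathbf F. \tag{1}
$$

Here $V$ and $b\ge0$ are continuous on $[0,\infty)$, and $V-Fb\to\infty$ at large $r$. The model of Ref. [6], which we call the harmonic model, has $V=r^2/2$ and $b=\alpha r$.

Let $|\mu_{\hat r}\rangle=e^{-i\varphi F_z}e^{-i\theta F_y}|\mu\rangle$ be the spin state of helicity $\hat{\mathbf r}\cdot\mathbf F=\mu$. The field-aligned amplitude is $\psi=\langle F_{\hat r}|\Psi\rangle$. The gauge potential of Ref. [6] is the Berry connection of $e^{i\arg\psi}|F_{\hat r}\rangle$, so its strings are the vortex lines of $\psi$. We use this definition at every field strength. At finite field, the other helicities can fill the cores.

For a unit spinor $\zeta$ we have

$$
\langle F_{\hat r}|\zeta\rangle=e^{iF\varphi}\cos^{2F}\!\frac\theta2\;\sum_{k=0}^{2F}\binom{2F}{k}^{1/2}\zeta_{F-k}\,z^k,\qquad z=e^{-i\varphi}\tan\frac\theta2 . \tag{2}
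$$

As in Ref. [6], we call its $2F$ zeros on the sphere the stars of $\zeta$. They determine $\zeta$ up to a phase.

The Hamiltonian conserves $\mathbf J=\mathbf L+\mathbf F$. In the helicity basis [12], the sector $j$ is spanned by the states

$$
\Psi=\sqrt{\frac{2j+1}{4\pi}}\sum_{|\mu|\le\min(j,F)}\frac{g_\mu(r)}{r}\,|\mu_{\hat r}\rangle\langle j,\mu_{\hat r}|\xi\rangle , \tag{3}
$$

where $\xi$ is a spin-$j$ vector and $|j,\mu_{\hat r}\rangle$ is the spin-$j$ helicity state. The Hamiltonian leaves $\xi$ unchanged and acts on $g$, with $g(0)=0$, as (Appendix A)

$$
H_j=-\tfrac12\partial_r^2+V-b\,\mu+\frac{M_j}{2r^2}, \tag{4}
$$

$$
(M_jg)_\mu=[j(j+1)+F(F+1)-2\mu^2]g_\mu-a^j_\mu a^F_\mu g_{\mu+1}-a^j_{\mu-1}a^F_{\mu-1}g_{\mu-1}. \tag{5}
$$

Here $a^j_\mu=\sqrt{j(j+1)-\mu(\mu+1)}$.

A state $\Phi(r)\zeta$ has the form (3) with $j=F$ and $\xi=\zeta$. Since only $g$ evolves, we obtain our first result.

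**Result 1 (exact mapping).** *Let $\Psi(\mathbf r,0)=\Phi(r)\zeta$, and let $V$ and $b$ vary in time at any rate. Then*

$$
\Psi(\mathbf r,t)=\sum_\mu f_\mu(r,t)|\mu_{\hat r}\rangle\langle\mu_{\hat r}|\zeta\rangle,\qquad \psi=f_F(r,t)\,\langle F_{\hat r}|\zeta\rangle, \tag{6}
$$

*where $f_\mu=\sqrt{(2F+1)/4\pi}\,g_\mu/r$ does not depend on $\zeta$. On every sphere where $f_F\neq0$, the vortices are exactly the stars of $\zeta$.*

The ramp therefore controls the radial profile and the helicity populations, while the strings remain fixed straight rays. For a normalized state, the transferred angular momentum is

$$
\langle\mathbf L\rangle=\frac{\langle\mathbf F\rangle_{\rm ini}}{2F(F+1)}\sum_{\mu=-F}^{F-1}(a^F_\mu)^2\int_0^\infty|g_{\mu+1}-g_\mu|^2\,dr . \tag{7}
$$

When only $g_F$ survives, this reduces to the value $\langle\mathbf F\rangle_{\rm ini}/(F+1)$ of Ref. [6].

***Engineering Strings at Any Field Strength —*** We next show that the states (6) contain the ground multiplet, and that in this multiplet $f_F$ has no nodes.

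*Ordering of the levels:* Let $E_j$ be the lowest eigenvalue of $H_j$.

**Result 2 (level ordering).** *Each $E_j$ is a simple eigenvalue of $H_j$, and its eigenfunction can be chosen with $g_\mu(r)>0$ for all $\mu$ and $r>0$. If $F\le j<j'$ or $j'<j\le F$, then*

$$
H_{j'}\ \ge\ E_j+\frac{(j-j')^2}{2r^2}. \tag{8}
$$

*Consequently*

$$
\cdots>E_{F-2}>E_{F-1}>E_F<E_{F+1}<E_{F+2}<\cdots, \tag{9}
$$

*and the ground level of $H$ is exactly $(2F+1)$-fold degenerate. At each radius, its amplitudes $f_\mu$ are positive, nondecreasing and convex in $\mu$. In the harmonic model,*

$$
E_j-E_F\ \ge\ \frac{1}{2(\alpha F+2)^2}\qquad (j\ne F,\ \alpha\ge0). \tag{10}
$$

The proof is in Appendix B. The bound (10) has the same power of $\alpha$ as the strong-field Landau gap $(F+1)/(\alpha F)^2$ [6]. By Fourier transformation, Eqs. (9) and (10) also hold for the coupling $-\alpha\,\mathbf p\cdot\mathbf F$ in a harmonic trap, whose spin-1/2 spectrum was studied in Ref. [13].

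*Loading higher Landau levels:* Reference [6] asked whether the correspondence extends beyond the lowest Landau level. For noninteracting atoms it does. For $j\ge F$, start in the lowest oscillator multiplet with orbital angular momentum $j-F$ and total angular momentum $j$, in a state $\xi$. Because $E_j$ stays simple within its sector, a slow ramp follows it and gives $\psi\propto g_F(r)\langle j,F_{\hat r}|\xi\rangle/r$. The functions $\langle j,F_{\hat r}|j,m\rangle$ are the monopole harmonics [14] of Landau level $j-F$. Spin-$j$ states thus correspond one-to-one to the states of that level.

***Effects of Interaction —*** From here on we use the harmonic model with a smooth ramp $\alpha(t)\ge0$. The mean-field energy is $E_{\rm int}=\frac12\int[c_0n^2+c_2|\Psi^\dagger\mathbf F\Psi|^2]\,d^3r$, with $n=\Psi^\dagger\Psi$ and $\int n\,d^3r=1$. It generates the Gross–Pitaevskii equation

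$$
i\partial_t\Psi=H\Psi+\mathcal N(\Psi),\qquad \mathcal N(\Psi)=c_0n\Psi+c_2(\Psi^\dagger\mathbf F\Psi)\cdot\mathbf F\,\Psi. \tag{11}
$$

We measure errors in the norm $\|\Psi\|_X=\|H_{\rm osc}^2\Psi\|_{L^2}$, where $H_{\rm osc}=(-\nabla^2+r^2)/2$. This norm bounds $\Psi$ and its first two derivatives pointwise, so it controls vortex positions.

*Weak interactions:* Let $W_\alpha\zeta=\sum_\mu f_\mu(r;\alpha)|\mu_{\hat r}\rangle\langle\mu_{\hat r}|\zeta\rangle$ be the normalized ground states of Result 2. We consider interactions that are weak compared with the gap, but act long enough to move the strings by a finite angle.

**Result 3 (interacting mapping).** *Let $\alpha(t)=\bar\alpha(t/T)$ with $\bar\alpha(0)=0$, and let $c_i=\gamma_i/T$, with $\bar\alpha$ and $\gamma_i$ fixed. Suppose that $\Psi(0)=W_0\zeta(0)+O(1/T)$ in $X$. For large $T$ the solution exists on $[0,T]$, and uniformly on this interval*

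$$
\Psi(t)=e^{-i\int_0^tE_F\,dt'}\,W_{\alpha(t)}\zeta(t)+O(1/T),\qquad i\dot\zeta=\frac{\partial E_{\rm int}[W_{\alpha(t)}\zeta]}{\partial\zeta^*}. \tag{12}
$$

*The map from $\zeta(0)$, modulo phase, to the stars of $\zeta(T)$ is a bijection onto all constellations of $2F$ points. If these stars are distinct, then for large $T$, on every sphere in a fixed shell $0<r_1\le r\le r_2$, the final amplitude $\psi$ has exactly $2F$ zeros. They are singly quantized vortices within $O(1/T)$ of the stars.*

For $F=1$ the flow (12) can be solved (Appendix C). Put $\mathbf m=\langle\mathbf F\rangle_{\rm ini}$ and $p_\mu=f_\mu^2$. The two strings rotate rigidly about $\mathbf m$ by the angle

$$
\Theta=|\mathbf m|\int_0^T\lambda(\alpha(t))\,dt,\qquad \lambda=(c_0+c_2)\,u+c_2\,v, \tag{13}
$$

where

$$
\begin{aligned}
u&=\frac1{60}\int\left[5(p_+-p_-)^2-(p_+-2p_0+p_-)^2\right]d^3r,\\
v&=\frac1{15}\int\left[6f_+^2f_-^2+8f_+f_-f_0^2+f_0^4\right]d^3r .
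\end{aligned} \tag{14}
$$

Result 2 implies $u>0$ for every $\alpha>0$. Density repulsion thus acts as an antiferromagnetic coupling throughout the ramp. This sign was previously found in the lowest-Landau-level limit [9]. For the mixed state $(\sqrt\eta,0,\sqrt{1-\eta})^T$, Eq. (13) gives a rotation about $z$ at fixed polar angle, which is the behavior reported in the simulations of Ref. [6].

The rotation can be canceled. At $\alpha=0$ all $f_\mu$ equal the oscillator Gaussian, so $\lambda(0)=c_2(2\pi)^{-3/2}$. Suppose that $c_2<0$, as in $^{87}$Rb, and that $\int_{\rm ramp}\lambda\,dt>0$. Waiting at zero field for a time

$$
\tau=\frac{(2\pi)^{3/2}}{|c_2|}\int_{\rm ramp}\lambda\,dt \tag{15}
$$

before a smoothly started ramp makes $\Theta=0$ for every initial spinor. This restores the noninteracting mapping up to $O(1/T)$.

*Arbitrary interactions:* For $10^4$ rubidium atoms at $\alpha=6$, Ref. [6] estimates an interaction energy of $0.7$ and compares it with the radial gap, which is about $1$. Interactions also couple to the sector $j=2$, which lies only about $2/\alpha^2\approx0.056$ above the ground level. Those parameters are therefore outside the weak regime. The next result needs neither weak coupling nor a slow ramp.

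**Result 4 (any interaction strength).** *Fix $c_0$, $c_2$, a ramp of any duration $T$, and a radial profile $\Phi\in X$. Assume that for each initial state $\Phi\zeta$ the density stays bounded up to time $T$.*

*(a) For any $2F$ points $\mathbf r_1,\dots,\mathbf r_{2F}$ away from the origin, there is a unit spinor $\zeta$ such that $\psi(\mathbf r_i,T)=0$ for all $i$. The number $2F$ cannot be increased in general.*

*(b) Suppose that a rotation by $2\pi/k$ about a star of $\zeta$ preserves the constellation, and that $k$ does not divide the multiplicity of that star. Then $\psi$ vanishes on the entire ray through the star for $0\le t\le T$.*

The proof is in Appendix D. Part (b) pins a nodal ray to every star of the ferromagnetic states, the spin-1 polar state, the spin-2 tetrahedral state and the spin-3 octahedral state.

***Conclusions —*** Without interactions, the spin–vortex mapping requires neither a strong field nor a slow ramp. The multiplet that carries it is the isolated ground level for every spin and field strength. Weak interactions deform the mapping by an invertible spin flow, which for spin 1 is a single rotation.

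Our interacting results are statements about the Gross–Pitaevskii equation, and we have not evaluated the constant in the error of Eq. (12). At strong coupling we assume the absence of collapse, and Result 4(a) neither identifies the required spinor nor excludes additional nodes. Whether the mapping stays one-to-one in that regime remains open.

---

---

## Appendix A: Reduction to radial equations using the helicity basis

A spin-$j$ multiplet of spinor functions on the sphere has the form $K(\hat{\mathbf r})\xi$. Here $K$ maps spin $j$ to spin $F$ and obeys $K(R\hat{\mathbf r})=R^{(F)}K(\hat{\mathbf r})R^{(j)\dagger}$ for every rotation $R$. It is therefore fixed by $K(\hat{\mathbf z})$, and rotations about $z$ force

$$
K(\hat{\mathbf z})=\sum_\mu g_\mu|F,\mu\rangle\langle j,\mu|.
$$

This gives Eq. (3). The normalization follows from $\int d\Omega\,|j,\mu_{\hat r}\rangle\langle j,\mu_{\hat r}|=4\pi/(2j+1)$.

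With $J_a$ the spin-$j$ matrices, infinitesimal rotations give $L_aK=KJ_a-F_aK$. Applying this twice,

$$
\mathbf L^2K=[j(j+1)+F(F+1)]K-2F_zKJ_z-F_+KJ_--F_-KJ_+ . \tag{A1}
$$

At $\hat{\mathbf r}=\hat{\mathbf z}$ this is the matrix $M_j$ of Eq. (5). Since $\hat{\mathbf r}\cdot\mathbf F$ multiplies $g_\mu$ by $\mu$, Eq. (4) follows.

For $j=F$, the identity $\mathbf F^2=(\mathbf J-\mathbf L)^2$ gives $2\mathbf L\cdot\mathbf J=\mathbf L^2$. The projection theorem then yields $\langle\mathbf L\rangle=\langle\mathbf L^2\rangle\langle\mathbf J\rangle/[2F(F+1)]$. The diagonal of $M_F$ equals $(a^F_\mu)^2+(a^F_{\mu-1})^2$, so $g^\dagger M_Fg=\sum_\mu(a^F_\mu)^2|g_{\mu+1}-g_\mu|^2$. With $\langle\mathbf J\rangle=\langle\mathbf F\rangle_{\rm ini}$, this proves Eq. (7).

## Appendix B: Ordering of the energy levels

Operator inequalities are meant as quadratic forms. The $r^{-2}$ terms are finite on the form domain by Hardy's inequality. The spectra are discrete because $V-Fb\to\infty$.

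### 1. Positivity

The entries of $M_j$ next to the diagonal are strictly negative. Hence, if $g$ is a real ground state of $H_j$, so is the componentwise modulus $|g|$.

Each component of $|g|$ obeys $|g_\mu|''\le c(r)|g_\mu|$, with $c$ locally bounded on $r>0$. By the strong maximum principle, it is either strictly positive or identically zero. In the second case the eigenvalue equation forces its neighbors, and then all components, to vanish. Thus no component has a zero.

Equality of the energies of $g$ and $|g|$ requires neighboring components to have the same sign, so $g=\pm|g|$. Two such states cannot be orthogonal, and $E_j$ is therefore simple.

### 2. Convexity in the helicity

Let $j\le F$ and define

$$
U_\mu=(j-\mu)(F+\mu+1),\qquad D_\mu=(j+\mu)(F-\mu+1).
$$

These satisfy $U_j=D_{-j}=0$ and $U_\mu D_{\mu+1}=(a^j_\mu a^F_\mu)^2$. Choose positive weights with $w_{\mu+1}/w_\mu=U_\mu/(a^j_\mu a^F_\mu)$, and write $g_\mu=w_\mu y_\mu$. Using $U_\mu+D_\mu=2j(F+1)-2\mu^2$, we find

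$$
\begin{aligned}
w_\mu^{-1}(M_jg)_\mu&=(F-j)(F-j+1)\,y_\mu-(Gy)_\mu,\\
(Gy)_\mu&=U_\mu(y_{\mu+1}-y_\mu)-D_\mu(y_\mu-y_{\mu-1}).
\end{aligned} \tag{B1}
$$

Let $\Delta$ be the forward difference in $\mu$. Let $\mathcal C$ be the closed cone of functions $g$ for which $y$, $d=\Delta y$ and $e=\Delta^2y$ are nonnegative at almost every $r$. We show that the ground state of $H_j$ lies in $\mathcal C$, by checking that each part of $H_j$ generates a semigroup preserving $\mathcal C$.

*Centrifugal term.* Since $\Delta^2U=\Delta^2D=-2$, direct differencing gives

$$
\begin{aligned}
(\Delta Gy)_\mu&=U_{\mu+1}d_{\mu+1}-(U_\mu+D_{\mu+1})d_\mu+D_\mu d_{\mu-1},\\
(\Delta^2Gy)_\mu&=U_{\mu+2}e_{\mu+1}+(U_{\mu+2}-2U_{\mu+1}-D_{\mu+2})e_\mu+D_\mu e_{\mu-1}.
\end{aligned} \tag{B2}
$$

Terms outside the index range have zero coefficients. Under $\dot y=Gy$, each of $y$, $d$ and $e$ thus obeys a closed linear system with nonnegative off-diagonal entries. Such a system preserves nonnegativity, so $e^{-tM_j/2r^2}$ preserves $\mathcal C$.

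*Potential term.* This multiplies $y_\mu$ by $x_\mu=e^{-tV+tb\mu}$, which is positive, nondecreasing and convex because $b\ge0$. The product is nonnegative and nondecreasing, and

$$
\Delta^2(xy)_\mu=x_\mu\Delta^2y_\mu+2\,\Delta x_\mu\,\Delta y_{\mu+1}+y_{\mu+2}\Delta^2x_\mu\ge0 .
$$

*Radial kinetic term.* The Dirichlet heat kernel is positive and independent of $\mu$, so it preserves $\mathcal C$.

For semibounded self-adjoint $A$ and $B$ with a dense common form domain, $(e^{-tA/n}e^{-tB/n})^n$ converges strongly to the semigroup of their form sum [15]. Applying this twice shows that $e^{-tH_j}$ preserves $\mathcal C$. The vector $g^{(0)}_\mu=w_\mu re^{-r}$ lies in $\mathcal C$ and has positive overlap with the ground state. That state is a positive multiple of $\lim_{t\to\infty}e^{-t(H_j-E_j)}g^{(0)}$, so it also lies in $\mathcal C$.

For $j=F$ the weights are constant, which gives the stated properties of $f_\mu$.

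### 3. Comparison of sectors

Let $k>k'$ be the larger and smaller of $j$ and $j'$. Put $s=k-k'$ and $\delta=s(k+k'+1)$. For $-k'-1\le\mu\le k'$, write $A=a^k_\mu$ and $B=a^{k'}_\mu$. Then $A^2-B^2=\delta$ and $A+B\le k+k'+1$, so $A-B\ge s$. It follows that

$$
A(A-B)=\frac{\delta+(A-B)^2}{2}\ge\frac{\delta+s^2}{2},\qquad B(A-B)\le\frac{\delta-s^2}{2}. \tag{B3}
$$

*Case $F\le j<j'$.* The symmetric matrix $M_{j'}-M_j$ has diagonal $\delta$. Its off-diagonal entries have modulus $a^F_\mu(a^{j'}_\mu-a^j_\mu)$. Since $a^F_\mu\le a^j_\mu$, Eq. (B3) bounds each by $(\delta-s^2)/2$. There are at most two per row, so Gershgorin's theorem gives $M_{j'}-M_j\ge s^2$. Hence $H_{j'}\ge H_j+s^2/2r^2$, which implies Eq. (8).

*Case $j'<j\le F$.* Let $g=wy$ be the positive ground state of $H_j$, and let $\bar g$ be its restriction to $|\mu|\le j'$. For these $\mu$,

$$
(M_{j'}\bar g-M_jg)_\mu=-\delta g_\mu+a^F_\mu(a^j_\mu-a^{j'}_\mu)g_{\mu+1}+a^F_{\mu-1}(a^j_{\mu-1}-a^{j'}_{\mu-1})g_{\mu-1}.
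$$

Because $F\ge j$, we have $U_\mu\ge(a^j_\mu)^2$ and $D_\mu\ge(a^j_{\mu-1})^2$. Equivalently,

$$
a^F_\mu w_{\mu+1}\ge a^j_\mu w_\mu,\qquad a^F_{\mu-1}w_{\mu-1}\ge a^j_{\mu-1}w_\mu .
$$

Using Eq. (B3), and then the convexity of $y$, we obtain

$$
(M_{j'}\bar g-M_jg)_\mu\ \ge\ w_\mu\Big[-\delta y_\mu+\frac{\delta+s^2}{2}(y_{\mu+1}+y_{\mu-1})\Big]\ \ge\ s^2g_\mu . \tag{B4}
$$

Thus $\tilde H=H_{j'}-s^2/2r^2$ satisfies $\tilde H\bar g\ge E_j\bar g$ componentwise.

The orbital angular momentum in sector $j'$ is at least $F-j'\ge s$, so $M_{j'}\ge s^2$. Therefore $\tilde H$ is semibounded with discrete spectrum. By the argument of Sec. B1, it has a positive ground state $\tilde g$, with energy $\tilde E$. Pairing with $\bar g$ gives $\tilde E\langle\tilde g,\bar g\rangle\ge E_j\langle\tilde g,\bar g\rangle$. The overlap is positive, so $\tilde E\ge E_j$, which is Eq. (8).

Taking the expectation of Eq. (8) in the ground state of $H_{j'}$ gives the strict ordering (9).

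### 4. The gap in the harmonic model

Completing the square gives $H\ge\frac12(r-\alpha F)^2-\frac12\alpha^2F^2$. An oscillator Gaussian centered at $\alpha F\hat{\mathbf z}$, with spin along $\hat{\mathbf z}$, gives $E_F\le\frac32-\frac12\alpha^2F^2$.

If $E_j-E_F>\frac12$, Eq. (10) is immediate. Otherwise the lowest state of sector $j$ has $\langle(r-\alpha F)^2\rangle\le4$, and hence $\langle r^2\rangle\le(\alpha F+2)^2$. As in Ref. [10], we now use $\langle r^{-2}\rangle\ge1/\langle r^2\rangle$. Together with Eq. (8), this proves Eq. (10).

## Appendix C: Calculations in the weakly interacting regime

### 1. Basic estimates

The space $X$ consists of the functions in the Sobolev space $H^4(\mathbb R^3)$ with $r^4\Psi\in L^2$. It is an algebra and embeds in $C^2$. With $c=|c_0|+|c_2|$, the standard Sobolev product estimates give

$$
\begin{aligned}
\|\mathcal N(\Psi)\|_X&\le Cc\,\|\Psi\|_\infty^2\|\Psi\|_X,\\
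\|\mathcal N(\Psi)-\mathcal N(\Psi')\|_X&\le Cc\,(\|\Psi\|_X+\|\Psi'\|_X)^2\|\Psi-\Psi'\|_X .
\end{aligned} \tag{C1}
$$

For bounded $\alpha$, choose $C_0$ so that $H+C_0\ge1$, and put $S=(H+C_0)^2$. The operators $S-H_{\rm osc}^2$ and $\partial_\alpha S$ have degree at most three in $\mathbf r$ and $\mathbf p$. Hence $\|S\Psi\|$ is equivalent to $\|\Psi\|_X$, and $\|(\partial_\alpha S)\Psi\|\le C\|S\Psi\|$.

Thus $S(t)$ is a smooth family of isomorphisms $X\to L^2$ commuting with $H(t)$, and the linear propagator $\mathcal U$ exists and preserves $X$ [16]. Along linear solutions, $\frac{d}{dt}\|S\Psi\|^2=2\,{\rm Re}\langle S\Psi,\dot S\Psi\rangle$. Therefore

$$
\|\mathcal U(t,t')\|_{X\to X}\le C\exp\Big(C\int_{t'}^{t}|\dot\alpha|\,dt''\Big). \tag{C2}
$$

For a ramp of fixed shape, this bound is independent of $T$. Equations (C1) and (C2) give unique local solutions of Eq. (11) by contraction. These continue as long as $\|\Psi\|_X$ stays finite.

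### 2. Error of the effective dynamics

Set $\varepsilon=1/T$ and remove the dynamical phase, so that $H$ is replaced by $H'=H-E_F$. By Result 2, the kernel of $H'$ is exactly the range of $W=W_{\alpha(t)}$ and has constant dimension. Eigenvalues are continuous in $\alpha$, so this kernel is separated from the rest of the spectrum by a gap that is uniform along the ramp. Analytic perturbation theory then makes $W$, and the inverse of $H'$ on the orthogonal complement, smooth in $\alpha$ in the norm of $X$.

There is no Berry connection within the multiplet. Indeed, the $f_\mu$ are real and normalized, so

$$
W^\dagger\dot W=\frac1{2F+1}\int\sum_\mu f_\mu\dot f_\mu\,d^3r=0 .
$$

The spinor equation in (12) reads $i\dot\zeta=W^\dagger\mathcal N(W\zeta)$ and conserves $|\zeta|$. It follows that $Y=i\partial_t(W\zeta)-\mathcal N(W\zeta)$ obeys $W^\dagger Y=0$. We may therefore define $\chi=H'^{-1}Y$. Since $\dot\alpha$, $\dot\zeta$ and $c$ are $O(\varepsilon)$, and each further time derivative brings another factor $\varepsilon$, we have $\chi=O(\varepsilon)$ and $\dot\chi=O(\varepsilon^2)$.

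The function $\Psi_a=W\zeta+\chi$ then satisfies

$$
i\dot\Psi_a-H'\Psi_a-\mathcal N(\Psi_a)=i\dot\chi+\mathcal N(W\zeta)-\mathcal N(\Psi_a)=O(\varepsilon^2).
$$

Put $\rho(t)=\|\Psi-\Psi_a\|_X$. As long as $\rho\le1$, Duhamel's formula with Eqs. (C1) and (C2) gives

$$
\rho(t)\le C\varepsilon+C\varepsilon^2t+C\varepsilon\int_0^t\rho(t')\,dt' . \tag{C3}
$$

Gronwall's inequality yields $\rho\le C'\varepsilon$ for $t\le T$. For small $\varepsilon$ the condition $\rho\le1$ is therefore never violated. This proves existence on $[0,T]$ and Eq. (12).

The spinor equation is a smooth ordinary differential equation on the unit sphere, covariant under phase changes. Its flow is thus a bijection of spin states, and hence of constellations. In the variable $t/T$ it does not depend on $T$.

On the shell, $f_F$ is bounded below by Result 2. Up to a constant phase, $\psi/f_F=\langle F_{\hat r}|\zeta(T)\rangle+O(\varepsilon)$ in $C^1$, in any smooth local gauge. Distinct stars are nondegenerate zeros of the leading term. By the inverse function theorem, each has a fixed neighborhood containing exactly one zero of $\psi$, with the same winding and at distance $O(\varepsilon)$. Outside these neighborhoods the leading term is bounded away from zero, so there are no other zeros.

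### 3. Solution for spin 1

Write $\zeta$ as a Cartesian vector $\boldsymbol\zeta$. Put $\mathbf m=\zeta^\dagger\mathbf F\zeta$, so that $|\boldsymbol\zeta\cdot\boldsymbol\zeta|^2=1-m^2$, and let $q=|\hat{\mathbf r}\cdot\boldsymbol\zeta|^2$. The helicity probabilities are $q$ for $\mu=0$ and $(1-q\pm\hat{\mathbf r}\cdot\mathbf m)/2$ for $\mu=\pm1$. The density of $W\zeta$ is therefore

$$
n=\tfrac12(p_++p_-)+\tfrac12(p_+-p_-)\,\hat{\mathbf r}\cdot\mathbf m-\tfrac12(p_+-2p_0+p_-)\,q .
$$

The angular averages are $\overline q=\frac13$, $\overline{q^2}=(3-m^2)/15$ and $\overline{(\hat{\mathbf r}\cdot\mathbf m)^2}=m^2/3$. Terms odd in $\hat{\mathbf r}$ vanish. Hence $\int n^2d^3r={\rm const}+u\,m^2$.

For spin 1, $|\Psi^\dagger\mathbf F\Psi|^2=n^2-|\sigma|^2$, where $\sigma=\Psi_0^2-2\Psi_+\Psi_-$ is a rotational scalar. Evaluating it in the helicity basis gives

$$
\sigma=\beta\,\boldsymbol\zeta\cdot\boldsymbol\zeta+(p_0-\beta)(\hat{\mathbf r}\cdot\boldsymbol\zeta)^2,\qquad\beta=f_+f_- ,
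$$

and so

$$
\overline{|\sigma|^2}={\rm const}-m^2\left[\beta^2+\tfrac23\beta(p_0-\beta)+\tfrac1{15}(p_0-\beta)^2\right].
$$

The bracket equals $(6\beta^2+8\beta p_0+p_0^2)/15$, whose integral is $v$. Therefore $E_{\rm int}={\rm const}+\lambda m^2/2$. Up to an overall phase, $i\dot\zeta=\lambda\,\mathbf m\cdot\mathbf F\,\zeta$. This conserves $\mathbf m$ and has the solution $\zeta(T)=e^{-i\Theta\hat{\mathbf m}\cdot\mathbf F}\zeta(0)$, which proves Eq. (13).

Finally, Result 2 gives $p_-\le p_0\le p_+$, so $|p_+-2p_0+p_-|\le p_+-p_-$. Thus

$$
u\ge\frac1{15}\int(p_+-p_-)^2\,d^3r .
$$

If the right side vanished, all three amplitudes would coincide. Subtracting the $\mu=\pm1$ eigenvalue equations would then give $\alpha rf_+=0$. Hence $u>0$ whenever $\alpha>0$.

## Appendix D: Nodes at arbitrary interaction strength

If the density stays bounded, the first estimate in (C1), Eq. (C2) and Gronwall's inequality keep $\|\Psi\|_X$ finite up to time $T$. The second estimate in (C1) then shows that $\Psi(T)$ depends continuously on $\zeta$ in $X$. Hence the map

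$$
\zeta\longmapsto\big(\psi(\mathbf r_1,T),\dots,\psi(\mathbf r_{2F},T)\big) \tag{D1}
$$

is continuous from the unit sphere $S^{4F+1}$ to $\mathbb C^{2F}=\mathbb R^{4F}$. It is odd, because $\mathcal N(-\Psi)=-\mathcal N(\Psi)$.

The Borsuk–Ulam theorem [17] states that a continuous odd map $S^n\to\mathbb R^d$ with $d\le n$ has a zero. This gives the spinor required in part (a). For $c_0=c_2=0$, Result 1 allows at most $2F$ zeros on a sphere where $f_F\ne0$, so the number is optimal.

For part (b), put the star at the north pole and let $\nu$ be its multiplicity. By Eq. (2), $\zeta_{F-\nu}\neq0$. The rotation preserves the constellation, so it multiplies $\zeta$ by a phase, which must be $e^{-2\pi i(F-\nu)/k}$. Equation (11) is covariant under rotations and phase changes, and its solution is unique. Therefore

$$
e^{-2\pi iJ_z/k}\,\Psi(t)=e^{-2\pi i(F-\nu)/k}\,\Psi(t). \tag{D2}
$$

On the positive $z$ axis the rotation acts only on the spin. The $\mu=F$ component of Eq. (D2) there reads $(1-e^{2\pi i\nu/k})\,\psi(r\hat{\mathbf z},t)=0$. Since $k$ does not divide $\nu$, the amplitude $\psi$ vanishes on the whole ray.
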